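\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
\newcommand{\modc}{\operatorname{\mathsf{mod}}}
\newcommand{\stmod}{\operatorname{\underline{\mathsf{mod}}}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rad}{\operatorname{rad}}
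\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\kD}{\mathbb{D}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[Tilting-discrete tame self-injective algebras]{A determinant criterion for tilting-discreteness of tame self-injective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which tame self-injective algebras are tilting-discrete: this happens exactly when the Cartan matrix, summed over the orbits of the Nakayama permutation, is nonsingular. In particular, a tame symmetric algebra is silting-discrete if and only if it is $\tau$-tilting finite, if and only if its Cartan determinant is non-zero. No classification of algebras is used. The key step is to show that the dimension of a basic tame algebra $A$ is bounded by a function of the dimension of $A/[A,A]$. It follows that the basic algebras in the derived equivalence class of a tame self-injective algebra have bounded dimension.
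\end{abstract}
\maketitle

\section{Introduction}
By Rickard's theorem \cite{Ri89a}, the algebras derived equivalent to a finite dimensional algebra $A$ are the endomorphism algebras of the tilting objects of $\Kb(\proj A)$. If $A$ is self-injective, the tilting objects are the silting objects which are stable under the Nakayama functor $\nu$, and new ones are produced by mutating at a $\nu$-orbit of direct summands \cite{AI12,CKL15}. This procedure reaches all tilting objects when $A$ is \emph{tilting-discrete}, that is, when there are only finitely many basic $d$-term tilting objects for each $d$ \cite{Ai13,AM17}. Adachi--Kase \cite{AK} developed this theory for an arbitrary auto-equivalence. They showed that tilting-discreteness is strictly weaker than silting-discreteness for self-injective algebras, while the two notions agree for weakly symmetric algebras (see also August--Dugas \cite{AD}).

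Tilting-discreteness is hard to verify. The criterion of Aihara--Mizuno \cite{AM17} reduces it to the finiteness of two-term tilting objects, but this has to be checked over the endomorphism algebra of every iterated mutation of $A$. Accordingly, progress has been made one family at a time, using an explicit description of the algebras involved. This was done for representation-finite self-injective algebras \cite{Ai13,CKL15}, for Brauer graph algebras \cite{AAC18}, for algebras of dihedral, semidihedral and quaternion type \cite{EJR18}, and recently for biserial fractional Brauer graph algebras \cite{Xi26}. In the same spirit, Miyamoto--Wang \cite{MW24} proved that $\tau$-tilting finiteness is a derived invariant of symmetric algebras of polynomial growth.

All of these algebras are tame. However, tame self-injective algebras have not been classified, even in the symmetric case, so the following question cannot be answered from a list.

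\begin{question}\label{q:main}
Which tame self-injective algebras are tilting-discrete? Can this be decided from the two-term tilting objects of the algebra itself?
\end{question}

In this paper we answer Question \ref{q:main} completely. Throughout, tame algebras include representation-finite ones. Let $A$ be a basic self-injective algebra with a complete set $e_1,\dots,e_n$ of primitive orthogonal idempotents. Summing them over the orbits of the Nakayama permutation gives idempotents $\varepsilon_1,\dots,\varepsilon_r$. We call
\[
C^{\nu}_A:=(\dim_K \varepsilon_iA\varepsilon_j)_{1\le i,j\le r}
\]
the \emph{$\nu$-stable Cartan matrix} of $A$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thmA}
For a tame self-injective algebra $A$ over an algebraically closed field, the following statements are equivalent.
\begin{itemize}
\item[(1)] $A$ is tilting-discrete.
\item[(2)] $A$ has only finitely many basic two-term tilting objects up to isomorphism.
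\item[(3)] $\det C^{\nu}_A\neq0$.
\end{itemize}
\end{theorem}

Condition (3) can be read off from the stable module category. Hence, for tame self-injective algebras, tilting-discreteness is preserved by every triangle equivalence of stable categories, whether or not it comes from a derived equivalence (Corollary \ref{cor:stable}). For weakly symmetric algebras, $C^\nu_A$ is the usual Cartan matrix, and we obtain the following result.

\begin{corollary}[Corollary \ref{cor:ws}]
A tame weakly symmetric algebra is silting-discrete if and only if it is $\tau$-tilting finite, if and only if its Cartan matrix is nonsingular. In particular, $\tau$-tilting finiteness is a derived invariant of tame weakly symmetric algebras.
\end{corollary}

The substantial implication in Theorem \ref{thmA} is (3)$\Rightarrow$(1). It requires control of all algebras derived equivalent to $A$, and the next theorem provides this without describing any of them. It concerns arbitrary tame algebras, and resembles Landau's theorem that the order of a finite group is bounded in terms of its number of conjugacy classes. We write $\HH_0(A):=A/[A,A]$, where $[A,A]$ is the span of all commutators.

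\begin{theorem}[Theorem \ref{thm:bound} and Corollary \ref{cor:bounded}]\label{thmB}
There is a function $f:\mathbb{N}\to\mathbb{N}$ such that
\[
\dim_K A\le f(\dim_K\HH_0(A))
\]
for every basic tame algebra $A$ over an algebraically closed field $K$. Consequently, the basic algebras derived equivalent to a given tame self-injective algebra have bounded dimension, and only finitely many Cartan matrices occur among them.
\end{theorem}

To prove Theorem \ref{thmB}, we show that a very large tame algebra has a projective module generated by few elements over a polynomial ring of endomorphisms. Passing to an ultraproduct, we obtain a representation over a field of Laurent series whose trace takes infinitely many linearly independent values.

Several other ingredients have precedents. Positive definiteness of the Cartan matrix as a necessary condition for $\tau$-tilting finiteness is due to Hiramae \cite{Hi24}. Combining positive definiteness with a bound on Cartan matrices in a derived equivalence class is an idea of Eisele--Janssens--Raedschelders \cite{EJR18}. In Section \ref{sec:cartan} we prove the $\nu$-stable versions that we need.

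Tameness cannot be omitted from Theorem \ref{thmA} or Theorem \ref{thmB} (Example \ref{ex:wild}). Our proof gives no explicit formula for $f$, but Theorem \ref{thmA} does not need one. We do not decide silting-discreteness for algebras which are not weakly symmetric.

\subsection*{Notation}
Unless stated otherwise, $K$ is an algebraically closed field, algebras are basic finite dimensional $K$-algebras, and modules are finite dimensional right modules. Put $\kD:=\Hom_K(-,K)$. For objects $M,N$ of $\Kb(\proj A)$, we write $M\ge N$ if $\Hom(M,N[i])=0$ for all $i>0$. A tilting object $T$ is \emph{two-term} if $A\ge T\ge A[1]$. Objects are counted up to isomorphism.

An algebra $A$ is \emph{tame} if, for each $d$, there are finitely many $K[x]$-$A$-bimodules $M_i$, free of finite rank over $K[x]$, such that every indecomposable module of dimension $d$ is isomorphic to some $K[x]/(x-\lambda)\otimes_{K[x]}M_i$. It is \emph{wild} if there is a $K\langle x,y\rangle$-$A$-bimodule, free of finite rank over $K\langle x,y\rangle$, whose tensor functor preserves indecomposability and non-isomorphy. By Drozd's theorem \cite{Dr80}, every algebra is either tame or wild, and not both.

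\section{$\nu$-stable Cartan matrices}\label{sec:cartan}
In this section, $A$ is an arbitrary self-injective algebra and $\cT:=\Kb(\proj A)$. The Nakayama functor $\nu$ is a Serre functor of $\cT$, that is,
\begin{equation}\label{eq:serre}
\Hom_{\cT}(X,Y)\cong\kD\Hom_{\cT}(Y,\nu X).
\end{equation}
We relate tilting-discreteness of $A$ to the matrix $C_A^\nu$.

\subsection{Tilting objects}
An object $X$ is \emph{$\nu$-stable} if $\nu X\cong X$. Let $T=X\oplus N$ be a basic $\nu$-stable object. We call $X$ an \emph{orbit summand} of $T$ if it is the sum of one $\nu$-orbit of indecomposable summands. The left and right mutations of $T$ at $X$ are $Y\oplus N$ and $Z\oplus N$, where
\begin{equation}\label{eq:mut}
X\xrightarrow{u} N'\to Y\to X[1],\qquad Z\to N''\xrightarrow{v} X\to Z[1]
\end{equation}
are triangles with $u$ a minimal left and $v$ a minimal right $\add N$-approximation. We use the following known results.

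\begin{proposition}\label{prop:known}
\begin{itemize}
\item[(1)] \cite{AR13}, \cite[Theorem A.4]{Ai13}. A basic silting object of $\cT$ is tilting if and only if it is $\nu$-stable. Every algebra derived equivalent to $A$ is self-injective.
\item[(2)] \cite{AI12,CKL15}, \cite[Section 2.3]{AK}. Both mutations of a basic tilting object $T$ at an orbit summand are basic tilting objects, and $Z\oplus N\ge T\ge Y\oplus N$.
\item[(3)] \cite[Theorem 1.2]{AM17}. If for every basic tilting object $M$ there are only finitely many basic tilting objects $N$ with $M\ge N\ge M[1]$, then $A$ is tilting-discrete.
\item[(4)] \cite[Theorems 3.2 and 5.5]{AIR14}. Over any algebra, a two-term silting object is determined by its class in the Grothendieck group.
\end{itemize}
\end{proposition}

\subsection{The Euler form on $\nu$-stable classes}
The Euler form on the Grothendieck group $K_0(\cT)$ is given by
\[
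\chi([X],[Y]):=\sum_{i\in\mathbb{Z}}(-1)^i\dim_K\Hom_{\cT}(X,Y[i]).
\]
Let $L\subseteq K_0(\cT)$ be the sublattice of $\nu$-invariant classes. We denote by $\tau$ the Auslander--Reiten translation of the stable category $\stmod A$.

\begin{lemma}\label{lem:form}
\begin{itemize}
\item[(1)] The classes of the orbit summands of a basic tilting object form a basis of $L$.
\item[(2)] The form $\chi$ is symmetric on $L$, and $C^\nu_A$ is its Gram matrix in the basis given by $A$.
\item[(3)] $\det C_A^\nu\ne0$ if and only if $\tau$ fixes no non-zero vector of $K_0(\stmod A)\otimes\mathbb{Q}$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The indecomposable summands give a basis of $K_0(\cT)$ by \cite[Theorem 2.27]{AI12}, and $\nu$ permutes this basis.

(2) By \eqref{eq:serre} we have $\chi(g,g')=\chi(g',\nu g)$. The orbit summands of $A$ are the modules $\varepsilon_iA$.

(3) The group $K_0(\stmod A)$ is the cokernel of the Cartan map $K_0(\cT)\to K_0(\modc A)$. This map commutes with $\nu$, which acts with finite order, so taking $\nu$-invariants is exact after tensoring with $\mathbb{Q}$. The invariants of $K_0(\modc A)\otimes\mathbb{Q}$ are dual to $L\otimes\mathbb{Q}$, and the Cartan map on invariants is the map induced by $\chi|_L$. Thus $\chi|_L$ is non-degenerate if and only if $\nu$ fixes no non-zero vector of $K_0(\stmod A)\otimes\mathbb{Q}$. Finally, $\tau\cong\Omega^2\nu$, and $\Omega$ acts on $K_0(\stmod A)$ as $-1$.
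\end{proof}

\subsection{A necessary condition and a sufficient condition}
We first check that two-term tilting objects can be mutated in every direction.

\begin{lemma}\label{lem:twoterm}
Let $T=X\oplus N$ be a basic two-term tilting object with $X$ an orbit summand. Then one of the two mutations of $T$ at $X$ is two-term.
\end{lemma}
\begin{proof}
Since $T\ge A[1]\ge T[1]$, there is a triangle $A\to T^0\to T^1\to A[1]$ with $T^0,T^1\in\add T$, whose first map is a minimal left $\add T$-approximation. By \cite[Lemma 2.25]{AI12}, $T^0$ and $T^1$ have no common non-zero summand. Since $T^0\oplus T^1$ is silting, $\add(T^0\oplus T^1)=\add T$. Both $T^0$ and $T^1$ are $\nu$-stable by the uniqueness of minimal approximations. Hence $T^1\in\add N$ or $T^0\in\add N$. We use the triangles \eqref{eq:mut}.

Assume $T^1\in\add N$. Every morphism $X\to A[1]$ factors through $T^1$ because $\Hom(X,T^0[1])=0$, and hence it factors through $u$. The exact sequences
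\[
\Hom(N',A[j-1])\to\Hom(X,A[j-1])\to\Hom(Y,A[j])\to\Hom(N',A[j])
\]
now give $\Hom(Y,A[j])=0$ for $j\ge2$. Therefore $A\ge T\ge Y\oplus N\ge A[1]$.

Assume $T^0\in\add N$. Every morphism $A\to X$ factors through $T^0$, and hence through $v$. In the same way $\Hom(A,Z[j])=0$ for $j\ge1$, and $A\ge Z\oplus N\ge T\ge A[1]$.
\end{proof}

The next result is the version of Hiramae's observation \cite{Hi24} in which only tilting objects are counted. The covering argument follows that for $g$-vector fans in \cite{DIJ19}.

\begin{proposition}\label{prop:necessary}
If $A$ has only finitely many basic two-term tilting objects, then $C^\nu_A$ is positive definite.
\end{proposition}
\begin{proof}
For a basic two-term tilting object $T$, let $\sigma(T)\subset L_{\mathbb{R}}:=L\otimes\mathbb{R}$ be the cone spanned by the classes of its orbit summands. It is simplicial of full dimension by Lemma \ref{lem:form}(1), and its facets correspond to the orbit summands $X$ of $T=X\oplus N$. In \eqref{eq:mut}, the objects $N'$ and $N''$ are $\nu$-stable, and we have $[Y]=[N']-[X]$ and $[Z]=[N'']-[X]$. By Lemma \ref{lem:twoterm}, each facet of $\sigma(T)$ is therefore also a facet of a cone $\sigma(T')$ lying on its other side.

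Let $U$ be the union of these finitely many cones. It is closed. Suppose $U\neq L_{\mathbb{R}}$. Choose a segment from an interior point of $\sigma(A)$ to a point outside $U$ which avoids all faces of codimension at least two. Its last point in $U$ lies in the relative interior of a facet of some $\sigma(T)$. But $\sigma(T)\cup\sigma(T')$ is a neighbourhood of this point, a contradiction.

Thus each non-zero $g\in L_{\mathbb{R}}$ can be written as $g=\sum_i a_i[X_i]$ with $a_i\ge0$, where the $X_i$ are the orbit summands of a tilting object. Then
\[
\chi(g,g)=\sum_{i,j}a_ia_j\dim_K\Hom_{\cT}(X_i,X_j)>0.\qedhere
\]
\end{proof}

Conversely, we have the following criterion (compare \cite{EJR18}).

\begin{proposition}\label{prop:sufficient}
Assume that $C^\nu_A$ is positive definite and that the basic algebras derived equivalent to $A$ have bounded dimension. Then $A$ is tilting-discrete.
\end{proposition}
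\begin{proof}
Let $D$ be a bound for these dimensions. Every basic tilting object $N$ satisfies $[N]\in L$ and
\[
\chi([N],[N])=\dim_K\End_{\cT}(N)\le D.
\]
Since $\chi$ is positive definite on $L$, only finitely many classes $[N]$ occur. Fix a basic tilting object $M$. The equivalence $\cT\simeq\Kb(\proj\End_{\cT}(M))$ sends the tilting objects $N$ with $M\ge N\ge M[1]$ to two-term tilting objects. By Proposition \ref{prop:known}(4), they are determined by their classes, so there are finitely many of them. Proposition \ref{prop:known}(3) completes the proof.
\end{proof}

\section{The first result: the dimension of a tame algebra}\label{sec:bound}
In this section the algebras need not be self-injective. Our goal is the following theorem.

\begin{theorem}\label{thm:bound}
There is a function $f:\mathbb{N}\to\mathbb{N}$, independent of $K$, such that $\dim_KA\le f(h)$ for every basic tame algebra $A$ with $\dim_K\HH_0(A)\le h$.
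\end{theorem}

Only two consequences of tameness will be used, and we give them a name.

\begin{definition}
An algebra $A$ is \emph{narrow} if it satisfies the following conditions.
\begin{itemize}
\item[(a)] Its quiver has at most two arrows from any vertex to any vertex.
\item[(b)] For each primitive idempotent $e$, the local algebra $\Lambda=eAe$ has an element $t\in\rad\Lambda$ with $\dim_K\Lambda/t\Lambda\le3$ or $\dim_K\Lambda/\Lambda t\le3$.
\end{itemize}
\end{definition}

Factor algebras and opposite algebras of narrow algebras are narrow. Theorem \ref{thm:bound} rests on two propositions.

\begin{proposition}\label{prop:narrow}
Every tame algebra is narrow.
\end{proposition}

\begin{proposition}\label{prop:nilpotent}
For positive integers $g,c,h$, there is an integer $m=m(g,c,h)$ with the following property. Let $A$ be a finite dimensional algebra over a field, generated by $g$ elements, with $\dim\HH_0(A)\le h$. Let $e\in A$ be an idempotent, and let $t\in e(\rad A)e$ satisfy $\dim eA/tA\le c$. Then $t^m=0$.
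\end{proposition}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Fix $h$. We show by induction on $n$ that there is an integer $D_n$ such that $\dim_KA\le D_n$ for every narrow algebra $A$ with $n$ simple modules and $\dim_K\HH_0(A)\le h$. This suffices by Proposition \ref{prop:narrow}, because the surjection $\HH_0(A)\to\HH_0(A/\rad A)=K^n$ gives $n\le h$.

We start with $D_0=0$. Let $n\ge1$, and let $e$ be a primitive idempotent. Put $J:=\rad A$ and $\Lambda:=eAe$. Replacing $A$ by its opposite if necessary, we may choose $t\in\rad\Lambda$ with $\dim_K\Lambda/t\Lambda\le3$.

The algebra $A/AeA$ is narrow with $n-1$ simple modules, and $\HH_0(A/AeA)$ is a quotient of $\HH_0(A)$. Hence $\dim_KA/AeA\le l:=D_{n-1}$, and so $J^l\subseteq AeA$. Let $W\subseteq A$ be the span of the paths of length at most $l$. By condition (a),
\[
\dim_KW\le w:=n\sum_{i=0}^{l}(2n)^i.
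\]
From $A=W+J^{l+1}$ we obtain
\[
eA=eW+eJ\cdot J^l\subseteq eW+(eJe)(eA).
\]
By Nakayama's lemma, $eA=\Lambda\cdot eW$. Symmetrically, $Ae=We\cdot\Lambda$. It follows that
\begin{equation}\label{eq:dims}
\dim_K eA/tA\le3w,\qquad \dim_KAeA\le w^2\dim_K\Lambda.
\end{equation}

The algebra $A$ is generated by $n+2n^2$ elements. By Proposition \ref{prop:nilpotent} and \eqref{eq:dims}, we have $t^m=0$ for $m:=m(n+2n^2,3w,h)$. Each $t^i\Lambda/t^{i+1}\Lambda$ is a quotient of $\Lambda/t\Lambda$, so $\dim_K\Lambda\le3m$. Therefore we can take $D_n:=l+3mw^2$.
\end{proof}

As an application, we bound derived equivalence classes.

\begin{corollary}\label{cor:bounded}
Let $A$ be a tame self-injective algebra. Then every basic algebra $B$ derived equivalent to $A$ satisfies $\dim_KB\le f(\dim_K\HH_0(A))$. In particular, only finitely many quivers and Cartan matrices occur among these algebras.
\end{corollary}
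\begin{proof}
The algebra $B$ is self-injective by Proposition \ref{prop:known}(1), and it is stably equivalent to $A$ by \cite{Ri89b}. Stable equivalences preserve representation type \cite{Kr97}, so $B$ is tame. Hochschild homology is a derived invariant \cite{Ri91,Kel98}, so $\HH_0(B)\cong\HH_0(A)$. Now apply Theorem \ref{thm:bound}.
\end{proof}

The same conclusion holds for derived tame algebras, since they are tame and form a class closed under derived equivalence \cite{GK02}.

\subsection{Proof of Proposition \ref{prop:narrow}}
The facts about local algebras that we need are contained in Ringel's work \cite{Rin75}. We derive them directly from a standard construction.

\begin{lemma}\label{lem:width}
Let $A$ be a tame algebra with radical $J$, and let $I\subseteq J$ be an ideal. Then
\[
\dim_Ke_i\bigl(I/(JI+IJ)\bigr)e_j\le2\qquad\text{for all }i,j.
\]
\end{lemma}
\begin{proof}
Suppose not. We show that $A/(JI+IJ)$ is wild, which makes $A$ wild. So we may assume that $JI=0=IJ$ and that $z_1,z_2,z_3\in e_iIe_j$ are linearly independent. For a $K\langle x,y\rangle$-module $V$, put
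\[
U_V:=\{v\otimes z_1+vx\otimes z_2+vy\otimes z_3\mid v\in V\},\qquad G(V):=(V\otimes_Ke_iA)/U_V.
\]
Here $U_V$ is a submodule of the radical of $V\otimes_Ke_iA$, since $IJ=0$. The functor $G$ is the tensor functor of the bimodule $G(K\langle x,y\rangle)$, which is free of finite rank over $K\langle x,y\rangle$.

A homomorphism $\varphi:G(V)\to G(V')$ lifts to an element of $\Hom_K(V,V')\otimes e_iAe_i$ sending $U_V$ into $U_{V'}$. Let $\varphi_0:V\to V'$ be the map induced on tops. Since $JI=0$, the lift acts on $U_V$ as $\varphi_0\otimes1$. Comparing the coefficients of $z_1,z_2,z_3$, we see that $\varphi_0$ commutes with $x$ and $y$.

If $\varphi$ is an isomorphism, then so is $\varphi_0$. If $V=V'$ is indecomposable and $\varphi$ is idempotent, then $\varphi_0$ is $0$ or $1$, and hence so is $\varphi$. Thus $A$ is wild.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:narrow}]
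Condition (a) is Lemma \ref{lem:width} for $I=J$.

Let $\Lambda=eAe$ be as in (b). We claim that $\Lambda$ is tame. If $X$ is an indecomposable $\Lambda$-module, then $X':=X\otimes_\Lambda eA$ is indecomposable of dimension at most $\dim_KX\cdot\dim_KA$, and $X'e\cong X$. Hence the bimodules $M_ie$, obtained from parametrizing bimodules $M_i$ for $A$, parametrize the indecomposable $\Lambda$-modules.

Put $R:=\rad\Lambda$. By Lemma \ref{lem:width} for $\Lambda$, the spaces $V_1:=R/R^2$ and $V_2:=R^2/R^3$ have dimension at most two. The products of elements of $V_1$ span $V_2$. We show that there is $\bar t\in V_1$ with $\bar tV_1=V_2$ or $V_1\bar t=V_2$.

This is clear if $\dim_KV_2\le1$. Otherwise both spaces have dimension two. Suppose that no left multiplication $V_1\to V_2$ is surjective. These maps then form a linear space of maps of rank at most one, so they have a common image line or a common kernel line. The first case is impossible because the products span $V_2$. In the second case, $V_1\bar t=V_2$ for every $\bar t$ outside the common kernel.

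Lift $\bar t$ to $t\in R$. Then $R^2=tR+R^3$ or $R^2=Rt+R^3$, and Nakayama's lemma gives $R^2=tR$ or $R^2=Rt$. Since $\dim_K\Lambda/R^2\le3$, condition (b) follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nilpotent}}
Suppose that the proposition fails for $g,c,h$. Then for each $s\ge1$ there is a triple $(A_s,e_s,t_s)$ over a field $K_s$ which satisfies the hypotheses and has $t_s^{s}\neq0$. Fix a non-principal ultrafilter on the positive integers. Let $k$ be the ultraproduct of the fields $K_s$, and let $\widetilde A$ be the ultraproduct of the algebras $A_s$. It is a $k$-algebra containing the elements $e:=(e_s)$ and $t:=(t_s)$. Put $V:=e\widetilde A$.

\begin{lemma}\label{lem:ultra}
The following statements hold.
\begin{itemize}
\item[(1)] $\dim_k\widetilde A/[\widetilde A,\widetilde A]\le h$.
\item[(2)] $\dim_kV/tV\le c$.
\item[(3)] $t^j\notin t^{j+1}V$ for all $j\ge1$.
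\item[(4)] $Vt^{cj}b\subseteq t^jV$ for all $j\ge1$ and $b\in\widetilde A$.
\end{itemize}
\end{lemma}
\begin{proof}
An ultraproduct of subspaces of codimension at most $d$ has codimension at most $d$. This proves (2).

(1) Let $a_{s,1},\dots,a_{s,g}$ generate $A_s$. The identity $[xy,z]=[x,yz]+[y,zx]$ gives
\[
[A_s,A_s]=\sum_{i=1}^g[a_{s,i},A_s].
\]
So every element of $[A_s,A_s]$ is a sum of $g$ commutators. Hence the ultraproduct of these subspaces is contained in $[\widetilde A,\widetilde A]$, and it has codimension at most $h$.

(3) If $t_s^j=t_s^{j+1}b$, then $t_s^j=t_s^{j+i}b^i$ for all $i$. Since $t_s$ is nilpotent, this forces $t_s^j=0$, which is false for $s\ge j$.

(4) Put $V_s:=e_sA_s$ and $J_s:=\rad A_s$. The right $A_s$-module $V_s/t_sV_s$ has dimension at most $c$, so $V_sJ_s^c\subseteq t_sV_s$. By induction $V_sJ_s^{cj}\subseteq t_s^jV_s$. It remains to note that $t_s^{cj}b_s\in J_s^{cj}$ for all $b_s\in A_s$.
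\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nilpotent}]
Consider the completion
\[
\widehat V:=\varprojlim_j V/t^jV.
\]
It is a $k[[z]]$-module on which $z$ acts as left multiplication by $t$, and it is finitely generated by Lemma \ref{lem:ultra}(2). Right multiplication by $\widetilde A$ is $k[[z]]$-linear. The image $\hat e$ of $e$ is not a torsion element by Lemma \ref{lem:ultra}(3), and it satisfies $\hat e\,t=z\hat e$.

Let $F$ be an algebraic closure of $k((z))$, equipped with the extension of the $z$-adic valuation. Then $W:=F\otimes_{k[[z]]}\widehat V$ is a finite dimensional representation of $\widetilde A$ over $F$, and $z$ is an eigenvalue of $t$ on $W$. Choose a composition factor $W'$ of $W$ on which $t$ has the eigenvalue $z$, and define
\[
\theta:\widetilde A\to F,\qquad\theta(a):=\Tr(a\mid W').
\]
This map is $k$-linear and vanishes on commutators. By Lemma \ref{lem:ultra}(1),
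\begin{equation}\label{eq:finite}
\dim_k\theta(\widetilde A)\le h.
\end{equation}

Fix $j\ge1$. The element $t^{cj}$ acts on $W'$ as a non-zero operator. By Burnside's theorem, the image of $\widetilde A$ spans $\End_F(W')$ over $F$. Since the trace form on $\End_F(W')$ is non-degenerate, there is $b_j\in\widetilde A$ with $\theta(t^{cj}b_j)\ne0$.

On the other hand, by Lemma \ref{lem:ultra}(4), the element $t^{cj}b_j$ acts on the free $k[[z]]$-module $\widehat V/(\text{torsion})$ by a matrix divisible by $z^j$. All of its eigenvalues on $W$ therefore have valuation at least $j$. So does $\theta(t^{cj}b_j)$, which is a sum of some of these eigenvalues.

Thus $\theta(\widetilde A)$ contains non-zero elements of arbitrarily large valuation. Elements of $F$ with distinct valuations are linearly independent over $k$. This contradicts \eqref{eq:finite}.
\end{proof}

\section{The second result: tilting-discrete tame self-injective algebras}
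We can now answer Question \ref{q:main}.

\begin{theorem}\label{thm:main}
For a tame self-injective algebra $A$, the following statements are equivalent.
\begin{itemize}
\item[(1)] $A$ is tilting-discrete.
\item[(2)] $A$ has only finitely many basic two-term tilting objects.
\item[(3)] $\det C^\nu_A\neq0$.
\item[(4)] $C^\nu_A$ is positive definite.
\item[(5)] $\tau$ fixes no non-zero vector of $K_0(\stmod A)\otimes\mathbb{Q}$.
\end{itemize}
\end{theorem}

One more ingredient is needed. We prove it at the end of this section.

\begin{proposition}\label{prop:semidefinite}
If $A$ is a tame self-injective algebra, then $C^\nu_A$ is positive semi-definite.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (1)$\Rightarrow$(2) holds by definition, and (2)$\Rightarrow$(4) is Proposition \ref{prop:necessary}. Proposition \ref{prop:semidefinite} gives (3)$\Leftrightarrow$(4), and Lemma \ref{lem:form}(3) gives (3)$\Leftrightarrow$(5). Finally, assume (4). By Corollary \ref{cor:bounded}, the basic algebras derived equivalent to $A$ have bounded dimension. Hence $A$ is tilting-discrete by Proposition \ref{prop:sufficient}.
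\end{proof}

\subsection{Applications}
We begin with weakly symmetric algebras. Recall that an algebra is $\tau$-tilting finite if and only if it has finitely many basic two-term silting objects \cite{AIR14}.

\begin{corollary}\label{cor:ws}
For a tame weakly symmetric algebra $A$, the following statements are equivalent.
\begin{itemize}
\item[(1)] $A$ is silting-discrete.
\item[(2)] $A$ is $\tau$-tilting finite.
\item[(3)] Some algebra derived equivalent to $A$ is $\tau$-tilting finite.
\item[(4)] Every algebra derived equivalent to $A$ is $\tau$-tilting finite.
\item[(5)] The Cartan matrix of $A$ is nonsingular.
\end{itemize}
\end{corollary}
\begin{proof}
Here $C^\nu_A$ is the Cartan matrix. Silting-discreteness and tilting-discreteness are equivalent for $A$ by \cite[Theorem 1.2]{AK} or \cite{AD}. So (1)$\Leftrightarrow$(5) follows from Theorem \ref{thm:main}. The implications (1)$\Rightarrow$(4)$\Rightarrow$(2)$\Rightarrow$(3) are clear.

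Let $B$ be a $\tau$-tilting finite algebra derived equivalent to $A$. As in the proof of Corollary \ref{cor:bounded}, $B$ is tame and self-injective. It is tilting-discrete by Theorem \ref{thm:main}, and hence so is $A$. This proves (3)$\Rightarrow$(1).
\end{proof}

Under these conditions, the known consequences of silting-discreteness apply. All tilting objects are connected by mutation \cite{Ai13}, and the space of stability conditions on the bounded derived category is contractible \cite{PSZ18,AMY19}.

\begin{corollary}\label{cor:stable}
Let $A$ and $B$ be self-injective algebras whose stable module categories are equivalent as $K$-linear triangulated categories. If $A$ is tame and tilting-discrete, then so is $B$.
\end{corollary}
\begin{proof}
The algebra $B$ is tame by \cite{Kr97}. The equivalence commutes with the Serre functor $\tau[1]$, so it preserves condition (5) of Theorem \ref{thm:main}.
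\end{proof}

Over the algebraic closure of a finite field, boundedness can be improved to finiteness.

\begin{corollary}
Let $A$ be a tame self-injective algebra over $K=\overline{\mathbb{F}}_p$ with $\det C^\nu_A\neq0$. Then the derived equivalence class of $A$ consists of finitely many Morita equivalence classes.
\end{corollary}
\begin{proof}
Choose $q$ such that $A$ and the idempotents $e_i$ are defined over $\mathbb{F}_q$. The $q$-th power Frobenius induces a semilinear triangle auto-equivalence $\Phi$ of $\Kb(\proj A)$, which fixes each $e_iA$ up to isomorphism. If $\Phi$ fixes every indecomposable summand of a tilting object, then the same holds for its mutations, by the uniqueness of minimal approximations.

Since $A$ is tilting-discrete, every basic tilting object $T$ is an iterated mutation of a shift of $A$ (see \cite[Section 2.4]{AK}). Hence $\Phi T\cong T$, and $\End(T)$ is isomorphic to its Frobenius twist. Such an algebra is defined over $\mathbb{F}_q$ by \cite[Lemma 2.1]{Kes04}. Its dimension is bounded by Corollary \ref{cor:bounded}, and there are only finitely many $\mathbb{F}_q$-algebras of each dimension.
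\end{proof}

\subsection{Examples}
The first example shows how earlier classifications follow from Theorem \ref{thm:main}, together with some further cases.

\begin{example}
(1) Special biserial algebras are tame, so Theorem \ref{thm:main} applies to all self-injective ones. The Cartan matrix of a Brauer graph algebra is $N^{\top}MN$. Here $M$ is the diagonal matrix of multiplicities, and $N$ is the vertex-edge incidence matrix, in which a loop contributes $2$. The columns of $N$ are linearly independent exactly when the connected graph is a tree or has a unique cycle, of odd length. This recovers the criterion of \cite{AAC18}.

(2) Blocks of finite groups have nonsingular Cartan matrices, so tame blocks are silting-discrete, as was shown in \cite{EJR18} from Erdmann's lists.

(3) A self-injective cellular algebra is weakly symmetric \cite{KX00}. Its Cartan matrix is $D^{\top}D$, where the decomposition matrix $D$ has linearly independent columns \cite{GL96}. Hence every tame self-injective cellular algebra is silting-discrete. In \cite{MW24}, $\tau$-tilting finiteness was obtained for those of polynomial growth.
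\end{example}

Our results do not extend to wild algebras.

\begin{example}\label{ex:wild}
Assume that $K$ does not have characteristic two. Let a group $G$ of order two act on $R=K[x,y]/(x^3,y^3)$ by changing the signs of $x$ and $y$. The skew group algebra $A=R\ast G$ is symmetric, because $G$ fixes the socle element $x^2y^2$. Its Cartan matrix
\[
\begin{pmatrix}5&4\\4&5\end{pmatrix}
\]
is positive definite. However, $A$ has the Kronecker algebra as a factor algebra, so it has infinitely many two-term silting objects. These are tilting because $A$ is symmetric. Thus the implication (3)$\Rightarrow$(2) of Theorem \ref{thm:main} fails for $A$.

By Proposition \ref{prop:sufficient}, the basic algebras derived equivalent to $A$ have unbounded dimension, although they all have isomorphic $\HH_0$. So Theorem \ref{thm:bound} also fails without tameness.
\end{example}

We do not know whether the converse of Proposition \ref{prop:sufficient} holds for wild algebras.

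\begin{question}
Do the basic algebras derived equivalent to a tilting-discrete self-injective algebra always have bounded dimension?
\end{question}

\subsection{Proof of Proposition \ref{prop:semidefinite}}
We count parameters of two-term complexes. The following lemma is a weak form of the generic vanishing of extensions over tame algebras (see \cite{PY23}), and we include a proof.

For projective modules $P,Q$, put $H:=\Hom_A(Q,P)$. For $u\in H$, let $X_u$ be the complex $Q\xrightarrow{u}P$ in degrees $-1$ and $0$. The function
\[
E(u,v):=\dim_K\Hom(X_u,X_v[1])=\dim_KH/(\End_A(P)u+v\End_A(Q))
\]
is upper semi-continuous on $H\times H$. It therefore attains its minimum $E_0$ on a dense open subset.

\begin{lemma}\label{lem:parameters}
If $A$ is tame, then $E_0\le\dim_KP$.
\end{lemma}
\begin{proof}
The group $\Aut(P)\times\Aut(Q)$ acts on $H$. The stabilizer of $u$ is the unit group of the algebra of chain endomorphisms of $X_u$. Hence the orbit of $u$ has codimension $E(u,u)\ge E_0$. Moreover, two elements of $H$ with isomorphic cokernels lie in the same orbit. Indeed, $u$ is the direct sum of a minimal presentation of $\Coker u$, an identity map and a map with zero target, and the last two summands are determined by $P$, $Q$ and $\Coker u$.

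Put $d:=\dim_KP$. A module of dimension at most $d$ has at most $d$ indecomposable summands. Since $A$ is tame, there are finitely many algebraic families $(M_s)_{s\in S_i}$ of modules, with $\dim S_i\le d$, which contain every such module up to isomorphism. The set
\[
Z_i:=\{(s,u)\in S_i\times H\mid\Coker u\cong M_s\}
\]
is constructible, being the image of the variety of triples $(s,u,\pi)$ for which $Q\xrightarrow{u}P\xrightarrow{\pi}M_s\to0$ is exact. Each non-empty fibre of $Z_i\to S_i$ is a single orbit, so $\dim Z_i\le d+\dim H-E_0$. The images of the $Z_i$ cover $H$, and therefore $E_0\le d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:semidefinite}]
Let $g\in L$, and write $g=[P]-[Q]$, where $P$ and $Q$ are projective modules without common non-zero summands. Since $\nu g=g$, we have $\nu P\cong P$ and $\nu Q\cong Q$. Fixing such isomorphisms, we obtain a linear automorphism $u\mapsto u^\nu$ of $H$ with $\nu X_u\cong X_{u^\nu}$.

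By \eqref{eq:serre}, $\Hom(X_u,X_v[-1])\cong\kD\Hom(X_v,\nu X_u[1])$. Hence
\[
\chi(g,g)=\dim_K\Hom(X_u,X_v)-E(u,v)-E(v,u^\nu)
\]
for all $u,v\in H$. The map $(u,v)\mapsto(v,u^\nu)$ is an automorphism of the irreducible variety $H\times H$. So we can choose $(u,v)$ with $E(u,v)=E(v,u^\nu)=E_0$, and Lemma \ref{lem:parameters} gives
\[
\chi(g,g)\ge-2\dim_KP.
\]
Applying this to $mg$ for $m\ge1$, we obtain $m^2\chi(g,g)\ge-2m\dim_KP$. Letting $m$ tend to infinity shows that $\chi(g,g)\ge0$. By Lemma \ref{lem:form}(2), $C^\nu_A$ is positive semi-definite.
\end{proof}

\end{document}
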